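\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Sec}{\mathcal S}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{The knot entropy conjecture for stretched polygons\\ in the cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study self-avoiding polygons in the whole of $\Z^3$, weighted by a force $f$ conjugate to their span. For every $f\geq2$ and every knot type $K$ we prove the ratio asymptotics predicted by the knot entropy conjecture: the partition function of polygons of type $K$ is asymptotic to $B_Kn^k$ times that of unknots, where $n$ is the length and $k$ is the number of prime factors of $K$. The amplitude $B_K$ factorises over the prime factors, and these factors are localised. For sufficiently stiff polygons the same results hold at any given positive force. We also prove that, at every real force, all but an exponentially small fraction of the total weight is carried by knotted polygons.
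\end{abstract}

\section{Introduction}\label{sec:intro}

Two conjectures have shaped the study of knots in ring polymers. The first, due to Frisch and Wasserman~\cite{FW} and Delbr\"uck~\cite{Del}, says that a long ring is almost certainly knotted. It was proved for polygons in $\Z^3$ by Sumners and Whittington~\cite{SW} and Pippenger~\cite{Pip}. The second is the \emph{knot entropy conjecture} of Orlandini, Tesi, Janse van Rensburg and Whittington~\cite{OTJW96,OTJW98}. It says that the number $p_n(K)$ of $n$-edge polygons of knot type $K$ satisfies
\begin{equation}\label{eqn:KE}
p_n(K)\sim B_K\,n^{k}\,p_n(0_1),
\end{equation}
where $0_1$ is the unknot and $k$ is the number of prime factors of $K$. The picture behind~\eqref{eqn:KE} is that each prime factor is small and slides freely along an otherwise unknotted ring. Simulations support this picture, and suggest that $B_K$ factorises over the prime factors~\cite{BOS}.

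Little of the second conjecture has been proved. In $\Z^3$ even the equality of the exponential growth rates is open (see for example~\cite{JOT}). The closest rigorous result is that of Beaton, Ishihara, Atapour, Eng, Vazquez, Shimokawa and Soteros~\cite{BIAEVSS}. They prove~\eqref{eqn:KE}, up to constant factors, for polygons in the $2\times1$ tube, where every prime factor is a 2-bridge knot.

Both questions are also asked of polymers under tension~\cite{FKK}. Janse van Rensburg et al~\cite{JOTW} showed that polygons in $\Z^3$ are knotted with high probability when the force is large enough. Atapour et al~\cite{ASW} obtained this for all forces in a tube. Beaton, Eng and Soteros~\cite{BES}, in their study of infinite forces in tubes, point out that the case of an arbitrary force in $\Z^3$ is unresolved. (For pulled walks, pattern statistics were obtained by Ioffe and Velenik~\cite{IV}.)

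In this paper we settle the first conjecture at every force, and prove the second at every force $f\geq2$, with no confinement. To our knowledge this is the first proof of~\eqref{eqn:KE} in an unconfined lattice model. It covers all knot types, gives the amplitudes in product form, and shows that the prime factors have bounded size in probability. We also find the asymptotic form of the partition function, which carries a factor $1/(n\log^2n)$ rather than a pure power of $n$. We do not prove~\eqref{eqn:KE} at zero force.

We cut a polygon at the planes which it crosses exactly twice. The use of such planes, together with a numerical comparison between unknots and polygons which have none, is taken from~\cite{BIAEVSS}. Renewal decompositions of this kind go back to the Ornstein--Zernike theory of Chayes and Chayes~\cite{CC}. Outside a tube there is an additional difficulty. The two strands of the polygon can drift arbitrarily far apart, so the transfer operator is not compact. It is a perturbation of a recurrent planar random walk, and the perturbation is not purely repulsive, because two knotted strands can together form an unknot. We show that~\eqref{eqn:KE} holds whatever the net effect of this interaction may be.

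Section~\ref{sec:model} defines the model, and Section~\ref{sec:fwd} treats knotting at arbitrary forces. The main results are stated and proved in Section~\ref{sec:fixed}. Section~\ref{sec:local} deals with localisation, the limit $f\to\infty$, and stiff polygons.

\section{The model}\label{sec:model}

A \emph{polygon} is an oriented self-avoiding polygon in $\Z^3$, counted up to translation. Write $|\pi|$ for the number of edges of $\pi$, $K(\pi)$ for its oriented knot type, and $s(\pi)$ for its \emph{span}, the difference between its largest and smallest $x$-coordinates. The partition functions are
\[
Z_n(f)=\sum_{|\pi|=n}e^{fs(\pi)},\qquad
Z_n(K,f)=\sum_{|\pi|=n,\ K(\pi)=K}e^{fs(\pi)}.
\]
The length $n$ is always even, also in limits. The \emph{free energy} $\F(f)=\lim_n n^{-1}\log Z_n(f)$ exists for all $f$~\cite{JOTW}, and $\kappa=\F(0)>0$ is the connective constant~\cite{Ham}.

The edges of $\pi$ which cross a plane $x=i+\frac12$ form a \emph{section}. There are $s(\pi)$ non-empty sections, and each has an even number of edges. A \emph{2-section} is a section with two edges.

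Every oriented knot type is a connected sum of prime types, uniquely up to order~\cite{Sch}. We write $K^{\rm r}$ for $K$ with its orientation reversed. Soteros, Sumners and Whittington~\cite{SSW}, using Kesten's pattern theorem~\cite{Kes}, showed that all but exponentially few polygons contain linearly many summands of any given knot. Applied to $J\#J^{\rm r}$, this gives, for each prime type $J$, an $\epsilon_0>0$ such that for large $n$
\begin{equation}\label{eqn:SSW}
\#\{\pi:|\pi|=n,\ K(\pi)\text{ has at most $\epsilon_0n$ prime factors }J\}\leq e^{(\kappa-\epsilon_0)n}.
\end{equation}
We also need a standard consequence of concatenation.

\begin{lem}\label{lem:kappa}
$\F(f)\geq\kappa$ for all real $f$.
\end{lem}

\begin{proof}
In each $m$-edge polygon mark an edge in the lowest plane $y=\text{const}$ that it meets, and a different edge in the highest. Up to translation there are $O(m^3)$ possibilities for the marked pair, so at least $cZ_m(0)/m^3$ unoriented polygons share the same pair. Stack $j$ of these in the $y$ direction, reflecting every second one in a plane $y=\text{const}$, so that consecutive marked edges are opposite sides of a unit square. Replace these edges by the other two sides of the square. Distinct sequences give distinct $jm$-edge polygons, all of span at most $m$. Letting $j\to\infty$ gives $\F(f)\geq m^{-1}\log(cZ_m(0)/m^3)$. Now let $m\to\infty$.
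\end{proof}

\section{Knotting at all forces}\label{sec:fwd}

\begin{thm}\label{thm:fwd}
Let $f$ be real and let $J$ be a prime knot type. There is an $\epsilon>0$ such that, for all large $n$, the polygons with at most $\epsilon n$ prime factors $J$ contribute at most $e^{-\epsilon n}Z_n(f)$ to $Z_n(f)$.
\end{thm}

\begin{proof}
Call these polygons \emph{bad}. Take $\epsilon\leq\epsilon_0/4$ and put $\delta=\epsilon_0/(2|f|+2)$. By~\eqref{eqn:SSW} and Lemma~\ref{lem:kappa}, the bad polygons of span at most $\delta n$ have total weight at most $e^{(\F(f)-\epsilon_0/2)n}$. Let $Y_n$ be the weight of the other bad polygons. Each of them has at least $\delta n/2$ non-empty sections with at most $2/\delta$ edges.

Fix a self-avoiding path $\omega$ from $(0,0,0)$ to $(\ell+1,0,0)$, tied in the knot $J\#J^{\rm r}$, whose other vertices have $1\leq x\leq\ell$ and lie either on the $x$-axis or in $y>0$. To \emph{expand} a section, move everything on its right by $\ell$ in the $x$ direction. Replace the edge of the section with lexicographically largest $(y,z)$ by a translate of $\omega$, and each of its other edges by a straight path. The result is self-avoiding, its span has increased by $\ell$, and it has gained one or two prime factors $J$. If the section has at most $2/\delta$ edges, the length increases by at most a constant $C=C(\delta,\omega)$.

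Expand any $j=\lceil\epsilon n\rceil$ such sections of a bad polygon. The new polygon has at most $3j$ factors $J$. It therefore contains at most $3j$ disjoint slabs of $\ell$ planes which look like an expanded section, and so at most $3\ell j$ such slabs in all. The original polygon and the chosen sections can be recovered once $j$ of these slabs are specified. Hence
\[
\binom{\lfloor\delta n/2\rfloor}{j}e^{-|f|\ell j}\,Y_n\leq2^{3\ell j}\sum_{m=n}^{n+Cj}Z_m(f).
\]
It follows that $\limsup n^{-1}\log Y_n\leq\F(f)-\epsilon(\log(1/\epsilon)-C')$, with $C'$ independent of $\epsilon$. Choose $\epsilon$ so that $\log(1/\epsilon)>C'+2$.
\end{proof}

\section{Polygons of fixed knot type}\label{sec:fixed}

The main result of the paper is the following.

\begin{thm}\label{thm:main}
Let $f\geq2$. There are constants $b_J(f)\in(0,\infty)$, one for each prime knot type $J$, with the following property. If $K$ is the connected sum of $m_i$ copies of $J_i$, for distinct primes $J_1,\dots,J_d$, then
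\[
Z_n(K,f)\sim\left(\prod_{i=1}^d\frac{b_{J_i}(f)^{m_i}}{m_i!}\right)n^{m_1+\dots+m_d}\,Z_n(0_1,f)\qquad\text{as }n\to\infty.
\]
\end{thm}

In particular all knot types have the same free energy, which we denote by $\F_0(f)$. If orientations are ignored, the amplitude is unchanged when $K=K^{\rm r}$ and is doubled otherwise. The proof also gives the partition functions themselves.

\begin{thm}\label{thm:asymp}
Let $f\geq2$. There are positive constants $A(f)$ and $A_0(f)$ such that
\[
Z_n(f)\sim\frac{A(f)}{n\log^2n}\,e^{n\F(f)},\qquad
Z_n(0_1,f)\sim A_0(f)\,\theta_n\,e^{n\F_0(f)},
\]
where $\theta_n$ is one of the sequences $1$, $1/n$ and $1/(n\log^2n)$. For all sufficiently large $f$ it is the last.
\end{thm}

Throughout this section $f\geq 2$ and $J_1,\dots,J_d$ are fixed, and we put $w=e^f$ and $q=e^{f/4}$. The norm $|\cdot|$ of a vector is the maximum norm. For $\zeta\in\mathbb C^d$ with $|\zeta|\leq1$, let $\chi(K)=\prod_i\zeta_i^{m_i}$ if $K$ has the form in Theorem~\ref{thm:main} (with $m_i\geq0$), and let $\chi(K)=0$ otherwise. Then $\chi(K\#K')=\chi(K)\chi(K')$. We will study
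\[
G(t,\zeta)=\sum_\pi t^{|\pi|}w^{s(\pi)+1}\chi(K(\pi))=w\sum_n\mathcal Z_n(\zeta)t^n,
\qquad\text{where}\quad\mathcal Z_n(\zeta)=\sum_K\chi(K)Z_n(K,f).
\]
At $\zeta=0$ only unknots are counted. Everything below applies equally to the choice $\chi\equiv1$, with no variables $\zeta$, which counts all polygons.

\subsection{Decomposition at 2-sections}

A \emph{strand} of \emph{width} $\ell$ is a self-avoiding walk in the slab $1\leq x\leq\ell$ from the plane $x=1$ to the plane $x=\ell$, with a half-edge pointing out of the slab attached at each end. A \emph{pair} consists of two strands of the same width, oriented in opposite directions, which together cross each plane $x=i+\frac12$, $1\leq i<\ell$, at least four times. The two strands may intersect. Pairs are counted up to simultaneous translation in the $y$ and $z$ directions. The \emph{left separation} $r\in\Z^2$ of a pair is the position of the left end of the rightward strand relative to the left end of the other strand. The \emph{right separation} $r'$ is defined likewise. A \emph{block} is a pair whose strands are disjoint, so its separations lie in $\Omega=\Z^2\setminus\{0\}$.

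Cut a polygon at the midpoints of the edges of all its 2-sections. If there is at least one 2-section, we obtain a left \emph{cap}, a sequence of blocks, and a right cap. A cap is a single arc with two half-edges on the same side, and has one separation. Conversely, each such sequence with matching separations gives exactly one polygon. For any of these pieces $B$, let $|B|$ be its number of vertices and $\ell(B)$ the number of planes $x=i$ that it meets. A polygon has width $s(\pi)+1$.

The knot type of a block or cap is obtained by closing it with straight segments in the cutting planes. Since each cutting plane meets the polygon twice, $K(\pi)$ is the connected sum of the types of the pieces. A single strand also has a knot type, obtained by closing it with an arc outside its bounding box. The \emph{free type} of a pair is the connected sum of the types of its two strands.

If $|r|\geq|B|$ or $|r'|\geq|B|$, then a plane $y=\text{const}$ or $z=\text{const}$ separates the strands of the pair $B$. In that case $B$ is a block and this plane meets its closure twice, so its knot type equals its free type.

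The next lemma is the only place where the condition $f\geq2$ is used.

\begin{lem}\label{lem:gap}
Let $t_1=3/(11q)$, and give each object $B$ the weight $t_1^{|B|}w^{\ell(B)}$.
\begin{itemize}
\item[(a)] The pairs with a given left separation, the caps, and the polygons without 2-sections have finite total weight.
\item[(b)] The pairs of width $1$ with a given left separation have total weight greater than $1$.
\end{itemize}
\end{lem}

\begin{proof}
Since $q\geq e^{1/2}>18/11$, we have $t_1<1/6$.

(a) Each object consists of one or two walks without immediate reversals, and has at least $4(\ell-1)$ full edges in the $x$ direction. Its weight is thus at most $w$ times the product of weights $\nu_e$ over its steps $e$, where $\nu_e=qt_1=3/11$ for the two steps in the $x$ direction and $\nu_e=t_1$ for the other four. Now
\[
\sum_e\frac{\nu_e}{1+\nu_e}<\frac37+\frac47=1.
\]
So $h_e=1/(1+\nu_e)$ satisfies $\sum_{e'\neq-e}\nu_{e'}h_{e'}<h_e$ for every $e$. The transfer matrix for such walks therefore has spectral radius less than $1$, and the sums converge.

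(b) A strand of width $1$ is a self-avoiding walk in the square lattice. Counting those with at most four steps shows that the total weight is at least $\varphi(t_1)^2$, where
\[
\varphi(t_1)=q^2t_1(1+4t_1+12t_1^2+36t_1^3+100t_1^4)=\frac9{121}\left(\frac1{t_1}+4+12t_1+36t_1^2+100t_1^3\right).
\]
The last expression is decreasing on $(0,1/6]$ and equals $727/726$ at $1/6$.
\end{proof}

From now on each object has weight $t^{|B|}w^{\ell(B)}$ times $\chi$ of its type. Define
\begin{itemize}
\item $T(r,r')$, the sum over blocks with separations $r,r'$;
\item $P(r'-r)$, the sum over pairs with separations $r,r'$, using the free type;
\item $L(r)$ and $R(r)$, the sums over left and right caps;
\item $G_0$, the sum over polygons without 2-sections.
\end{itemize}
The second sum depends only on $r'-r$ because either strand can be translated on its own. We regard $P$ also as the operator with kernel $P(r'-r)$, and put $\hat P(\xi;t,\zeta)=\sum_rP(r)e^{i\xi\cdot r}$. As formal power series in $t$,
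\begin{equation}\label{eqn:renewal}
G=G_0+L(I-T)^{-1}R.
\end{equation}

By Lemma~\ref{lem:gap} there is a unique $t_c\in(0,t_1)$ with $\hat P(0;t_c,0)=1$. Fix $t_2\in(t_c,t_1)$. On $|t|\leq t_2$, $|\zeta|\leq1$ the sums defined above are analytic, and objects with at least $m$ vertices contribute $O((t_2/t_1)^m)$ to them. Hence
\begin{equation}\label{eqn:decay}
|P(r)|+|L(r)|+|R(r)|\leq Ce^{-c|r|},\qquad
|T(r,r')-P(r'-r)|\leq Ce^{-c(|r|+|r'|)}.
\end{equation}

We will use two kinds of block repeatedly. The \emph{unit blocks} have width $1$ and two or three vertices. They are unknotted, and lead from any $r\in\Omega$ to itself and to each of its neighbours in $\Omega$. Next, every prime $J$ is the free type of some pair. To see this, cut a strand of type $J$ at all the planes which it crosses once. One piece has type $J$, and it forms a pair with a straight strand. When the separation is large this pair is a block of type $J$.

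\subsection{The separation of the two strands}

A subscript $c$ will denote evaluation at $(t,\zeta)=(t_c,0)$. The function $P_c$ is the step distribution of a random walk on $\Z^2$. It has exponential tails and charges $0$ and the four unit vectors. For all $t$ and $\zeta$, $P$ is invariant under quarter turns, since rotations about the $x$-axis preserve knot types. Hence $E(\xi)=1-\hat P_c(\xi)$ is real, with
\[
E(\xi)=\sigma\|\xi\|_2^2+O(|\xi|^4),\qquad E(\xi)\geq c|\xi|^2\quad\text{on }[-\pi,\pi]^2,
\]
where $\sigma>0$. All integrals in $\xi$ are over this square, with normalised measure. Put
\[
a(r)=\int\frac{1-\cos\xi\cdot r}{E(\xi)}=O(|r|^2).
\]

For small $\zeta$, let $t_c(\zeta)$ be the analytic solution of $\hat P(0;t,\zeta)=1$ with $t_c(0)=t_c$. We work in the region
\[
\Sec=\{(t,\zeta):\ t=t_c(\zeta)(1-u),\ \ 0<|u|<\eta,\ \ |\arg u|\leq3\pi/4,\ \ |\zeta|\leq|u|\},
\]
where $\eta>0$ will be decreased finitely many times. On $\Sec$ put $\lambda=1/\log(1/u)$.

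Call a function $X$ on $\Sec$, with values in a Banach space, \emph{regular} if
\[
X=\Psi(\lambda)+O(|u|^{1/2})
\]
for some $\Psi$ analytic at $0$. We then write $X_c=\Psi(0)$ and $DX=-\Psi'(0)$. The following facts are immediate.
\begin{itemize}
\item Sums and products of regular functions are regular, and $D$ obeys the Leibniz rule. The inverse of a regular $X$ is regular if $X_c$ is invertible.
\item A function analytic at $(t_c,0)$ is regular, with $DX=0$.
\item If $X$ is regular and $X(t,0)$ is given on $(0,t_c)$ by a power series with non-negative coefficients, then $DX=\lim_{t\uparrow t_c}(X_c-X(t,0))/\lambda\geq0$.
\end{itemize}

Let $P^\circ$ be the restriction of the kernel $P$ to $\Omega$, and let $\varpi$ be multiplication by $|r|^{-4}$ on $\ell^2(\Omega)$.

\begin{lem}\label{lem:green}
On $\Sec$ the operator $I-P^\circ$ has a bounded inverse $g^\circ$. The function $\varpi g^\circ\varpi$ is regular with values in the Hilbert--Schmidt operators, and $D(\varpi g^\circ\varpi)\neq0$. The walk $P_c$ is recurrent. The limit $g_c^\circ$ is its Green's function when it is killed at $0$, and
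\begin{equation}\label{eqn:gbound}
0\leq g^\circ_c(r,r')\leq2a(r').
\end{equation}
\end{lem}

\begin{proof}
Let $\alpha=t_c\partial_t\hat P(0;t_c,0)>0$. On $\Sec$ we have $|t-t_c|+|\zeta|=O(|u|)$, so
\[
1-\hat P(0)=\alpha u+O(|u|^2),\qquad\hat P(0)-\hat P(\xi)=E(\xi)+O(|u||\xi|^2).
\]
Since $|\arg u|\leq3\pi/4$, we also have $|\alpha u+E(\xi)|\geq c(|u|+|\xi|^2)$. Therefore
\[
1-\hat P(\xi)=(\alpha u+E(\xi))(1+O(|u|)).
\]
So $I-P$ is invertible on $\ell^2(\Z^2)$, and its inverse has kernel $g(r'-r)$, where $g(r)=\int\cos(\xi\cdot r)/(1-\hat P(\xi))$.

The difference $(\alpha u+E)^{-1}-(\alpha u+\sigma\|\xi\|_2^2)^{-1}$ is bounded, and differs from its value at $u=0$ by $O(|u|/(|u|+|\xi|^2))$. Integrating $(\alpha u+\sigma\|\xi\|_2^2)^{-1}$ explicitly over the unit disc gives
\[
g(0)=\gamma\log(1/u)+\gamma'+O(|u|^{1/2}),\qquad\gamma=1/(4\pi\sigma),
\]
for a constant $\gamma'$. In particular the walk is recurrent. Moreover
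\[
\frac1{1-\hat P}-\frac1E=O\left(\frac{|u|}{|\xi|^2(|u|+|\xi|^2)}\right),
\]
and so $g(0)-g(r)=a(r)+O(|r|^2|u|^{1/2})$.

A direct check shows that the inverse of $I-P^\circ$ is $g^\circ(r,r')=g(r'-r)-g(r)g(r')/g(0)$. Substituting the two estimates gives
\[
g^\circ(r,r')=a(r)+a(r')-a(r'-r)-\frac{\lambda\,a(r)a(r')}{\gamma+\gamma'\lambda}+O(|r|^2|r'|^2|u|^{1/2}).
\]
This proves regularity, with $Dg^\circ(r,r')=a(r)a(r')/\gamma>0$. Letting $t\uparrow t_c$ with $\zeta=0$ identifies $g_c^\circ$ as the killed Green's function, by monotone convergence. Finally, the Markov property gives $g_c^\circ(r,r')\leq g_c^\circ(r',r')=2a(r')$.
\end{proof}

We next set aside a finite set of separations, outside which the interaction between the strands is weak. By~\eqref{eqn:decay} we can choose $N\geq0$ so that
\begin{equation}\label{eqn:N}
\vartheta=\sum_{|r|>N}2a(r)v(r)<1,\qquad\text{where}\quad v(r)=\sum_{r'\in\Omega}\big(T_c(r,r')-P_c(r'-r)\big)^+.
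\end{equation}
Let $\Gamma=\{r\in\Omega:|r|\leq N\}$, which is empty if $N=0$. Let $T^\Gamma$ be $T$ with the rows and columns in $\Gamma$ set to zero.

\begin{lem}\label{lem:sub}
If $\phi\geq0$ is bounded on $\Omega$ and $\phi\leq T^\Gamma_c\phi$, then $\phi=0$.
\end{lem}

\begin{proof}
The function $\phi$ vanishes on $\Gamma$. Put $\phi(0)=0$. For $|r|>N$ we have $\phi(r)\leq(P_c\phi)(r)+\|\phi\|_\infty v(r)$. Iterate this along the walk $P_c$ until it enters $\Gamma\cup\{0\}$, which it does almost surely. By~\eqref{eqn:gbound},
\[
\phi(r)\leq\|\phi\|_\infty\sum_{|r'|>N}g_c^\circ(r,r')v(r')\leq\vartheta\|\phi\|_\infty.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:H}
The operator $H=(I-T^\Gamma)^{-1}$ exists on $\ell^2(\Omega)$
\begin{itemize}
\item[(i)] when $\zeta=0$, $|t|\leq t_c$ and $t\neq\pm t_c$;
\item[(ii)] on $\Sec$.
\end{itemize}
The function $\varpi H\varpi$ is regular, and $DH(r_0,r_0')>0$ for some $r_0,r_0'\in\Omega\setminus\Gamma$.
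\end{lem}

\begin{proof}
(i) If $\hat P(\xi;t,0)=1$ with $|t|\leq t_c$, then $|t|=t_c$ and every term of the sum is positive. The pair with two vertices contributes $wt^2$, so $t=\pm t_c$. Thus $I-P$ is invertible on $\ell^2(\Z^2)$ in case (i). Extend $T^\Gamma$ by zero to $\Z^2$. By~\eqref{eqn:decay} it is a compact perturbation of $P$, so $I-T^\Gamma$ is invertible provided it is injective. A null vector $\phi$ satisfies $|\phi|\leq T_c^\Gamma|\phi|$, and so vanishes by Lemma~\ref{lem:sub}.

(ii) The kernel $W=T^\Gamma-P^\circ$ decays exponentially in both arguments. Put $X=\varpi g^\circ\varpi$ and $Y=\varpi^{-1}W\varpi^{-1}$. Both are Hilbert--Schmidt, $X$ is regular, and $Y$ is analytic.

Suppose that $\psi=X_cY_c\psi$ with $\psi\in\ell^2(\Omega)$, and let $\phi=\varpi^{-1}\psi$. Then $\phi=g_c^\circ W_c\phi$. Since $\phi$ grows at most polynomially, $W_c\phi$ decays exponentially. By~\eqref{eqn:gbound}, $\phi$ is therefore bounded. Applying $I-P_c^\circ$ gives $\phi=T_c^\Gamma\phi$, so $\phi=0$ by Lemma~\ref{lem:sub}. Hence $I-X_cY_c$ is invertible, and $(I-XY)^{-1}$ exists and is regular on $\Sec$.

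The operators $g^\circ W=(g^\circ\varpi Y)\varpi$ and $XY=\varpi(g^\circ\varpi Y)$ have the same non-zero spectrum. So $I-T^\Gamma=(I-P^\circ)(I-g^\circ W)$ is invertible. From $H=g^\circ+g^\circ WH$ we obtain $\varpi H\varpi=(I-XY)^{-1}X$. This is regular, and
\[
D(\varpi H\varpi)=(I-X_cY_c)^{-1}(DX)(I-Y_cX_c)^{-1}\neq0.
\]
The entries of $H$ with an index in $\Gamma$ are constant. By (i), at $\zeta=0$ every entry is given for $|t|<t_c$ by a power series with non-negative coefficients. Hence some entry with both indices outside $\Gamma$ has $DH>0$.
\end{proof}

\subsection{Asymptotics of the partition functions}

Split the sequence of separations in~\eqref{eqn:renewal} at its visits to $\Gamma$. This gives
\begin{equation}\label{eqn:finite}
G=\tilde G+\tilde L(I-Q)^{-1}\tilde R,
\end{equation}
where $Q$ is the finite matrix
\[
Q(r,r')=T(r,r')+\sum_{p,p'\in\Omega\setminus\Gamma}T(r,p)H(p,p')T(p',r'),\qquad r,r'\in\Gamma.
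\]
Here $\tilde G$ counts the polygons with no separation in $\Gamma$. The vectors $\tilde L$ and $\tilde R$ count the parts before the first visit and after the last. Like $Q$, each of these is an analytic term plus $H$ applied between exponentially decaying vectors. So all four are regular, and analytic wherever $H$ exists. At $\zeta=0$ their power series have non-negative coefficients and converge at $t_c$.

Suppose $\Gamma$ is not empty. The sets $\Gamma$ and $\Omega\setminus\Gamma$ are connected in $\Z^2$, so the unit blocks show that $Q(t,0)$ is irreducible for $0<t\leq t_c$. They also join $\Gamma$ to $r_0$, and $r_0'$ to $\Gamma$, through separations outside $\Gamma$. Some entry of $Q(t,0)$ therefore dominates a positive monomial times $H(r_0,r_0')$, coefficient by coefficient. Hence
\begin{equation}\label{eqn:DQ}
DQ\geq0\quad\text{and}\quad DQ\neq0.
\end{equation}
Let $\rho$ be the spectral radius of $Q_c$, with $\rho=0$ if $\Gamma$ is empty. We will use the Perron--Frobenius theorem, including the fact that $\adj(I-M)$ has positive entries when $M\geq0$ is irreducible with spectral radius $1$~\cite{Sen}.

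\begin{lem}\label{lem:coeff}
There are a constant $A>0$ and a function $t_*(\zeta)$, analytic at $0$ with $t_*(0)>0$, such that uniformly for $\mathbf v\in\mathbb C^d$ with $|\mathbf v|\leq1$,
\begin{equation}\label{eqn:coeff}
\mathcal Z_n(\mathbf v/n)=(A+o(1))\,\theta_n\,t_*(\mathbf v/n)^{-n},\qquad
\theta_n=\begin{cases}1&\text{if }\rho>1,\\ 1/n&\text{if }\rho=1,\\ 1/(n\log^2n)&\text{if }\rho<1.\end{cases}
\end{equation}
Moreover $b_i=-\partial_{\zeta_i}\log t_*(\zeta)|_{\zeta=0}$ is positive for each $i$.
\end{lem}

\begin{proof}
If $\rho>1$, let $t_0\in(0,t_c)$ be the point at which $Q(t,0)$ has spectral radius $1$. Otherwise let $t_0=t_c$. We first claim that $I-Q(t,0)$ is invertible when $|t|\leq t_0$ and $t\neq\pm t_0$. If $Q(t,0)\phi=\phi\neq0$, then $|\phi|\leq Q(|t|,0)|\phi|$. This forces $|t|=t_0$, $|\phi|>0$, and equality throughout. So every term in the series for $(Q\phi)(r)$ has the same argument as $\phi(r)$. One of these terms is $wt^2\phi(r)$, and hence $t=\pm t_0$. This proves the claim.

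By Lemma~\ref{lem:H}(i) and~\eqref{eqn:finite}, $G$ is now analytic in $(t,\zeta)$ near each point $(t,0)$ with $|t|\leq t_0$ and $t\neq\pm t_0$. Since $G$ is even in $t$, it remains to examine $t_0$.

\smallskip
\emph{The case $\rho>1$.} Here $Q$ is analytic at $(t_0,0)$, and $M=\adj(I-Q(t_0,0))$ has positive entries. Since $\partial_t\det(I-Q)=-\tr(M\partial_tQ)<0$, the determinant has a simple zero $t_*(\zeta)$ near $t_0$. The residue of $G$ there is non-zero, because $\tilde LM\tilde R>0$ at $(t_0,0)$. So for small $\zeta$ the only singularities of $G$ in a fixed disc of radius greater than $t_0$ are simple poles at $\pm t_*(\zeta)$. This gives~\eqref{eqn:coeff}, with
\begin{equation}\label{eqn:b1}
b_i=\frac{\tr(M\partial_{\zeta_i}Q)}{t_0\tr(M\partial_tQ)}\bigg|_{(t_0,0)}.
\end{equation}
This is positive, since a block of type $J_i$ with large separations can be joined to $\Gamma$ by unit blocks.

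\smallskip
\emph{The case $\rho\leq1$.} Take $t_*(\zeta)=t_c(\zeta)$. Then
\begin{equation}\label{eqn:b2}
b_i=\frac{\partial_{\zeta_i}\hat P(0)}{t_c\,\partial_t\hat P(0)}\bigg|_{(t_c,0)},
\end{equation}
which is positive because some pair has free type $J_i$.

If $\rho<1$ then $G$ is regular by~\eqref{eqn:finite}. Attaching planar caps shows that $G(t,0)$ dominates a positive monomial times $H(r_0,r_0')$, so $DG>0$.

If $\rho=1$ then $M=\adj(I-Q_c)$ has positive entries, and
\[
\det(I-Q)=\lambda\tr(M\,DQ)+O(\lambda^2).
\]
This determinant is regular, and its leading coefficient is positive by~\eqref{eqn:DQ}. Also $\tilde L_cM\tilde R_c>0$.

In both situations we obtain, on $\Sec$,
\begin{equation}\label{eqn:Psi}
G=\Psi(\lambda)+O(|u|^{1/3}),\qquad
\Psi(\lambda)=\begin{cases}c_0-c_1\lambda+\cdots&\text{if }\rho<1,\\ c_1/\lambda+c_0+\cdots&\text{if }\rho=1,\end{cases}
\end{equation}
where $\Psi$ is meromorphic at $0$ and $c_1>0$.

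We extract the coefficients as in~\cite{FO}. Put $\zeta=\mathbf v/n$ and $z=t/t_c(\zeta)$, and consider the region
\[
|z|\leq1+\eta',\qquad|1\pm z|\geq1/n,\qquad|\arg(1\pm z)|\leq3\pi/4.
\]
Its points with $|1-z|<\eta$ lie in $\Sec$, because $|\zeta|\leq1/n\leq|u|$. Those near $-1$ are covered by evenness. If $\eta'$ is small and $n$ is large, the remaining points lie in a fixed compact set on which $G$ is analytic. So we may apply Cauchy's formula on the boundary of this region, after subtracting the constant $\Psi(1/\log n)$ from $G$. The outer arcs contribute an exponentially small amount. As $n$ is even, the two inner parts contribute equally.

On the part near $1$ write $z=1-\tau/n$, so that $\lambda=1/(\log n-\log\tau)$. By~\eqref{eqn:Psi}, for each fixed $\tau$,
\[
G-\Psi(1/\log n)=-c_1n\theta_n(\log\tau+o(1))
\]
uniformly in $\mathbf v$. On the whole of this part the left side is $O(n\theta_n|\tau|)$. For $|\tau|\leq\sqrt n$ this follows from~\eqref{eqn:Psi}, and for larger $|\tau|$ it holds because the left side is $O(\log n)$. Furthermore $z^{-n-1}\to e^\tau$ and $|z^{-n-1}|\leq Ce^{-c|\tau|}$. Dominated convergence now gives
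\[
w\,\mathcal Z_n(\zeta)\,t_c(\zeta)^n=2c_1\theta_n\left(\frac1{2\pi i}\int(-\log\tau)e^\tau\,d\tau+o(1)\right),
\]
where the integral is over a Hankel contour. The normalised integral equals $1$, as one sees by differentiating Hankel's formula for the reciprocal gamma function at $0$. This proves~\eqref{eqn:coeff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:coeff}, uniformly on the polydisc $|\mathbf v|\leq1$,
\[
\frac{\mathcal Z_n(\mathbf v/n)}{\mathcal Z_n(0)}=(1+o(1))\left(\frac{t_*(\mathbf v/n)}{t_*(0)}\right)^{-n}\longrightarrow\exp\Big(\sum_ib_i\mathrm v_i\Big).
\]
The Taylor coefficients therefore converge. The coefficient of $\prod_i\mathrm v_i^{m_i}$ on the left is
\[
n^{-(m_1+\dots+m_d)}Z_n(K,f)/Z_n(0_1,f),
\]
and on the right it is $\prod_ib_i^{m_i}/m_i!$. Taking $K=J_i$ shows that $b_i$ depends only on $J_i$ and $f$.
\end{proof}

For the next proof, define the \emph{excess} of a pair to be $e(B)=|B|-2\ell(B)$. A pair has at least $4(\ell-1)+2$ vertices, so $e\geq2(\ell-1)$ and $|B|\leq2e+2$. Hence at most $C^{e+1}$ pairs have excess $e$ and a given left separation, for an absolute constant $C$. The pair with two vertices shows that $wt_c^2\leq1$. At $t_c$, a pair of excess $e$ therefore has weight at most
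\begin{equation}\label{eqn:excess}
(wt_c^2)^{\ell}\,t_c^{\,e}\leq wt_c^{2+e}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
For $\chi\equiv1$ we have $T_c(r,r')\leq P_c(r'-r)$. So~\eqref{eqn:N} holds with $N=0$, which gives $\rho=0$, and Lemma~\ref{lem:coeff} yields the first formula. The second is Lemma~\ref{lem:coeff} with $\mathbf v=0$.

It remains to check that, for unknots, \eqref{eqn:N} holds with $N=0$ when $f$ is large. The quantity $v(r)$ is at most the weight of the unknotted blocks with left separation $r$ whose free type is non-trivial. Such a block has $|r|<|B|$. It also has width at least $2$, since planar strands are unknotted, and so $e\geq2$. The unit blocks give $E(\xi)\geq cwt_c^3|\xi|^2$, and hence $a(r)\leq C|r|^2/(wt_c^3)$, with absolute constants. By~\eqref{eqn:excess},
\[
\sum_{r\in\Omega}2a(r)v(r)\leq\sum_{e\geq2}C^{e}t_c^{\,e-1}
\]
for a larger absolute constant $C$. This tends to $0$ as $f\to\infty$, because $t_c\leq e^{-f/2}$.
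\end{proof}

\section{Localisation, large forces and stiffness}\label{sec:local}

The picture of small, freely sliding prime factors can now be made precise.

\begin{cor}\label{cor:local}
Let $f\geq2$, let $K$ have $k$ prime factors, and let $\epsilon>0$. There is an $m$ such that, for all large $n$, a fraction at least $1-\epsilon$ of $Z_n(K,f)$ comes from polygons in which $k$ distinct blocks, each with at most $m$ vertices, carry one prime factor each.
\end{cor}

\begin{proof}
Change the weights as follows. A block of type $J_i$, or a pair of free type $J_i$, keeps its factor $\zeta_i$ if it has at most $m$ vertices. Every other object of non-trivial type gets weight zero. Nothing changes at $\zeta=0$, and~\eqref{eqn:decay} and the symmetry under quarter turns still hold. So for large $m$ the proof of Theorem~\ref{thm:main} applies, with constants $b_i^{(m)}$ in place of $b_i$. The fraction in question thus tends to $\prod_i(b_i^{(m)}/b_i)^{m_i}$. By~\eqref{eqn:b1} or~\eqref{eqn:b2} and monotone convergence, $b_i^{(m)}\to b_i$ as $m\to\infty$.
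\end{proof}

In the limit of infinite force only the tightest knots matter. For a prime $J$, let $e_J$ be the least value of (number of vertices) $-$ (width) over strands of type $J$. Let $N_J$ be the number of rightward strands, up to translation, which attain this value and cross each of their interior planes $x=i+\frac12$ more than once. Cutting a minimal strand at the planes which it crosses once shows that $N_J\geq1$.

\begin{cor}\label{cor:infty}
As $f\to\infty$, $b_J(f)\sim N_J\,e^{-e_Jf/2}$.
\end{cor}

\begin{proof}
For large $f$ we have $\rho=0$, so~\eqref{eqn:b2} applies. The only pair of excess $0$ is the one with two vertices. By~\eqref{eqn:excess}, the equation $\hat P_c(0)=1$ gives $wt_c^2=1+O(t_c)$, and the denominator in~\eqref{eqn:b2} is $2+O(t_c)$.

A pair of free type $J$ has excess at least $e_J$. Equality holds exactly when one strand is straight and the other is minimal and crosses each interior plane more than once. A half turn about the $y$-axis exchanges rightward and leftward strands and preserves their types, so there are $2N_J$ such pairs. The numerator is therefore $2N_Jt_c^{e_J}(1+O(t_c))$, and $t_c\sim e^{-f/2}$.
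\end{proof}

Finally, a semiflexible ring is modelled by giving each right angle of a polygon an additional weight $\beta\in(0,1]$.

\begin{cor}\label{cor:stiff}
With this weighting, Theorem~\ref{thm:main} and Corollary~\ref{cor:local} hold whenever $f>4\log(1+4\beta)$. In particular, for each $f>0$ they hold for all sufficiently stiff polygons.
\end{cor}

\begin{proof}
Each vertex lies in one piece of the decomposition, together with both of its edges or half-edges. So the new weight is multiplicative over pieces, and only Lemma~\ref{lem:gap} needs a new proof. Take $t_1=e^{-f/2}$. Part (b) holds because the pair with two vertices already has weight $1$. In part (a), summing over each step after the first contributes a factor of at most $qt_1(1+4\beta)=e^{-f/4}(1+4\beta)<1$.
\end{proof}

\section{Summary and Discussion}

Polygons in $\Z^3$ are knotted with exponentially high probability at every force. For $f\geq2$, and for smaller positive forces if the polygons are stiff enough, every knot type has the free energy of the unknot. Each prime factor then contributes one power of $n$ and its own amplitude, and occupies a bounded number of edges.

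The factor $1/(n\log^2n)$ in Theorem~\ref{thm:asymp} is the familiar first-return probability of a planar random walk~\cite{JP}. Here the walk is the separation of the two strands. For large forces, unknots have the same factor as all polygons, in line with the belief that the constraint of being unknotted does not change the entropic exponent. The case $\rho>1$ would describe unknots whose strands are bound together by slipknots. We do not expect it to occur, but we have excluded it only for large $f$. Theorem~\ref{thm:main} does not depend on this point.

The conjecture~\eqref{eqn:KE} at zero force remains open, as does its analogue for flexible polygons with $0<f<2$. The value $2$ comes from the simple estimates of Lemma~\ref{lem:gap}, and better enumerations should lower it. Reaching all $f>0$ is a different matter. Since $Z_n(K,f)\geq Z_n(K,0)$ and the free energy of unknots is continuous in $f$, this would already imply that all knot types have the same growth rate at $f=0$. At the other extreme, Theorem~\ref{thm:fwd} concerns finite forces. It does not decide the conjecture of~\cite{BES} that Hamiltonian polygons dominate in a tube as $f\to-\infty$.

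\end{document}
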